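\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\title[Deformations of special weak Fano manifolds]
{Special weak Fano manifolds\\ and their deformations to Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

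\begin{abstract}
We extend Sato's notion of special weak Fano manifolds to the non-toric case, and prove in every dimension that they deform to Fano manifolds. The converse holds for toric manifolds, and also when the primitive crepant contractions have fibers of dimension at most one. In general, from dimension four on, neighborhoods of the exceptional loci do not determine whether a weak Fano manifold deforms to a Fano manifold. We also determine which toric weak Fano manifolds are deformation equivalent to toric Fano manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $(-2)$-curve on the Hirzebruch surface $F_2$ disappears under a general small deformation, and the anticanonical divisor becomes ample. Minagawa \cite{Mi2} gave a name to the weak Fano manifolds which behave in this way.

\begin{defn}
A weak Fano manifold $X$ is a {\em weakened} Fano manifold if it is not Fano, but is the central fiber of a smooth proper family over a disc whose other fibers are all Fano.
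\end{defn}

For $3$-folds, Minagawa \cite{Mi1,Mi2} proved that this happens exactly when all primitive crepant contractions are of $(0,2)$-type, and Sato \cite{S1} classified the toric examples. In \cite{S2}, Sato defined {\em special} primitive crepant contractions of toric $d$-folds, and studied the case $d=4$ through a list $\cZ_1,\ldots,\cZ_{26}$ of indecomposable $4$-folds. He proved that $21$ of them are deformation equivalent to toric Fano manifolds, and that $19$ of these are weakened Fano manifolds \cite[Theorem 5.3]{S2}. The other cases were left open.

We call a primitive crepant contraction of an arbitrary weak Fano manifold {\em special} if its exceptional locus is a divisor $E$ which is a $\PP^1$-bundle over its smooth image $B$, and $\cO_E(E)\cong\omega_{E/B}$. A non-Fano weak Fano manifold is {\em special} if all its primitive crepant contractions are. For toric manifolds this is Sato's definition (Lemma \ref{toricdef}). Our main theorem needs no torus action and no bound on the dimension, and has no exceptions.

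\begin{thm}[Theorem \ref{main}]
Every special weak Fano manifold is a weakened Fano manifold.
\end{thm}

The condition is also necessary for two classes of manifolds. For the second class, we obtain an extension of Minagawa's theorem to all dimensions.

\begin{thm}[Theorems \ref{main}, \ref{onedim} and \ref{toricconv}]\label{introiff}
Let $X$ be a weak Fano manifold which is not Fano. Suppose that $X$ is toric, or that all fibers of its primitive crepant contractions have dimension at most one. Then $X$ is a weakened Fano manifold if and only if it is special. If $X$ is toric and not special, it is not even deformation equivalent to a Fano manifold.
\end{thm}

We do not characterize the weakened Fano manifolds outside these two classes. The next result shows that no criterion of the same kind exists for them.

\begin{thm}[Theorem \ref{nolocal}]
For every $d\ge4$, there are two weak Fano $d$-folds, each with exactly one primitive crepant contraction, whose exceptional loci have isomorphic analytic neighborhoods, and only one of which is a weakened Fano manifold.
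\end{thm}

Finally, we decide when the Fano manifold can be taken to be toric. A special toric contraction comes with a character $m$ (see Lemma \ref{toricdef}). The method of \cite{S2} applies when $m$ is positive on only one ray of the fan, and this condition turns out to be necessary.

\begin{thm}[Theorem \ref{toricfano}]
Let $X=S_1\times\cdots\times S_l\times X'$ be a toric special weak Fano manifold, where $l\ge0$, the $S_i$ are surfaces and $X'$ has no surface factor. Then $X$ is deformation equivalent to a toric Fano manifold if and only if $K_{S_i}^2\ge6$ for all $i$ and the character of each special contraction of $X'$ is positive on exactly one ray. In this case, a single one-parameter deformation suffices.
\end{thm}

In particular, we settle the seven open cases of \cite{S2} (Example \ref{seven}). The $4$-folds $\cZ_{12}$ and $\cZ_{13}$ deform directly to toric Fano manifolds. The $4$-folds $\cZ_{18}$, $\cZ_{21}$, $\cZ_{23}$ and $\cZ_{25}$ are weakened Fano, but are not deformation equivalent to any toric Fano manifold. The $4$-fold $\cZ_{26}$ is in fact not special, so it is not deformation equivalent to any Fano manifold.

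Several ideas come from earlier work. Flopping the total space of a deformation to obtain a reflection goes back to Burns and Rapoport \cite{BR} for K3 surfaces. Wilson \cite{W1,W2} studied the deformations and Gromov--Witten invariants of ruled divisors in Calabi--Yau $3$-folds. The use of the hard Lefschetz theorem for extremal rays is due to Wi\'sniewski \cite{Wis}. Section \ref{structure} builds on \cite[Section 3]{S2}, and the explicit families in Section \ref{toricdeform} are of the kind constructed in \cite{Ma,LM}.

Section \ref{prelim} recalls the results that we need. We prove the main theorem in Section \ref{special} and treat its converse in Section \ref{converse}. Section \ref{structure} describes the fans of toric special weak Fano manifolds, and Section \ref{toricdeform} applies this to their deformations.

\section{Preliminaries}\label{prelim}

We work over $\CC$. We refer to \cite{KM} for Mori theory, to \cite{Ba,CLS,Re} for toric geometry, and to \cite{CK} for Gromov--Witten invariants. Projective bundles parametrize quotients. Two projective manifolds are {\em deformation equivalent} if they are joined by a finite chain of smooth projective families over connected bases.

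Let $X$ be a {\em weak Fano} $d$-fold, that is, a projective manifold with $-K_X$ nef and big. The cone $\NE(X)$ is rational polyhedral. Every nef divisor, including $0$, is semiample and has no higher cohomology. A {\em primitive crepant contraction} $\varphi:X\to\overline X$ is the contraction of a $K_X$-trivial extremal ray. It is birational, $K_{\overline X}$ is Cartier, and $K_X=\varphi^*K_{\overline X}$.

Line bundles extend to small deformations $X_t$ of $X$, and so do the sections of nef line bundles. Hence small deformations are projective and weak Fano, and $\NE(X_t)\subset\NE(X)$ under the natural identification of homology groups.

\begin{thm}[{\cite[Theorem 1.1]{Sa}}]\label{sano}
The Kuranishi space of a weak Fano manifold is smooth.
\end{thm}

Suppose now that $X$ is toric, with fan $\Sigma$ in a lattice $N$ whose dual is $M$. Let $G$ be the set of primitive generators of the rays, and $D_v$ the divisor of $v\in G$. Let $h$ be the function on $N_\RR$ which is linear on each cone and equals $1$ on $G$. It is convex since $-K_X$ is nef, and $G$ is the set of nonzero lattice points with $h\le1$.

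A {\em primitive collection} is a minimal subset $\{x_1,\ldots,x_r\}$ of $G$ which does not generate a cone of $\Sigma$. Expressing its sum in the smallest cone containing it gives the {\em primitive relation}
\begin{equation}\label{primrel}
x_1+\cdots+x_r=a_1y_1+\cdots+a_sy_s\qquad(a_j>0).
\end{equation}
This is a class $\beta\in\NE(X)$ with $D_{x_i}\cdot\beta=1$, $D_{y_j}\cdot\beta=-a_j$, and $D_v\cdot\beta=0$ for the other $v$. Its {\em degree} is $-K_X\cdot\beta=r-\sum a_j$. Every extremal ray is spanned by such a class. The locus of the ray is $D_{y_1}\cap\cdots\cap D_{y_s}$. It is a $\PP^{r-1}$-bundle over its smooth toric image under the contraction, and $\beta$ is the class of a line in a fiber.

Gromov--Witten invariants are constant in smooth projective families. For a nonzero curve class $\beta$ on a projective manifold $X$, put
\[
P_\beta(X):=\langle \psi^{-K_X\cdot\beta-2}\,[\mathrm{pt}]\rangle_{0,1,\beta},
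\]
which we take to be $0$ if $-K_X\cdot\beta<2$. The following is the $H^0$-component of Givental's mirror theorem.

\begin{thm}[\cite{Gi}]\label{mirror}
Let $X$ be a toric weak Fano manifold. For $v\in G$, put
\[
g_v(y):=\sum_\gamma\frac{(-1)^{D_v\cdot\gamma}(-D_v\cdot\gamma-1)!}{\prod_{w\ne v}(D_w\cdot\gamma)!}\,y^\gamma,
\]
where $\gamma$ runs over the effective classes with $K_X\cdot\gamma=0$, $D_v\cdot\gamma<0$ and $D_w\cdot\gamma\ge0$ for $w\neq v$. Under the substitution $q^\beta=y^\beta\exp(-\sum_v(D_v\cdot\beta)g_v(y))$, we have
\[
1+\sum_{\beta\ne0}P_\beta(X)q^\beta=\sum_{\beta:\ D_v\cdot\beta\ge0\text{ for all }v}\frac{y^\beta}{\prod_v(D_v\cdot\beta)!}.
\]
If $X$ is Fano, this holds with $q=y$.
\end{thm}

\section{Special weak Fano manifolds}\label{special}

\begin{defn}
Let $\varphi:X\to\overline X$ be a primitive crepant contraction of a weak Fano manifold, with exceptional locus $E$. Put $B:=\varphi(E)$ and $p:=\varphi|_E$. We call $\varphi$ {\em special} if
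\begin{enumerate}
\item $E$ is a prime divisor, $B$ is smooth, and $p:E\to B$ is a smooth morphism with fibers $\PP^1$;
\item $\cO_E(E)\cong\omega_{E/B}$, or equivalently $K_B\sim K_{\overline X}|_B$.
\end{enumerate}
We call $X$ {\em special} if it is not Fano and all its primitive crepant contractions are special.
\end{defn}

For toric $X$, condition (1) means that the extremal relation has the form $x_++x_-=2x$. Then $E=D_x$. Put $J_x:=\{x,x_+,x_-\}$, and let $Y_x$ be the set of $y\in G\setminus J_x$ such that $x$ and $y$ generate a cone. The next lemma shows that our definition agrees with \cite[Definition 3.2]{S2}.

\begin{lem}\label{toricdef}
The contraction of an extremal relation $x_++x_-=2x$ is special if and only if there is $m_x\in M$ which equals $-1$ on $J_x$ and $0$ on $Y_x$. In this case, $m_x\ge-1$ on $G$, and $B$ is weak Fano.
\end{lem}
\begin{proof}
Since $\omega_{E/B}=\cO_E(-D_{x_+}-D_{x_-})$, condition (2) says that $D_x+D_{x_+}+D_{x_-}$ is trivial on $D_x$. This is equivalent to the existence of $m_x$. The convex function $h+m_x$ has the local minimum $0$ at $x$, so it is nonnegative. Finally, $B$ is toric and $-K_B=-K_{\overline X}|_B$ is nef.
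\end{proof}

Now let $X$ be any weak Fano $d$-fold with a special contraction $\varphi$, and let $C$ be a fiber of $p$. Then $E\cdot C=-2$ and $R^1p_*\cO_E(E)\cong\cO_B$. The map $T_X\to\cO_E(E)$ induces a linear form
\[
\lambda:H^1(X,T_X)\longrightarrow H^0(B,R^1p_*\cO_E(E))\cong\CC.
\]

\begin{lem}\label{firstorder}
$\lambda\neq0$.
\end{lem}
\begin{proof}
Let $\xi$ be a nowhere vanishing section of $T_{E/B}\otimes\cO_E(E)\subset T_X(E)|_E$. Cover $X$ by small open sets on which $E$ has an equation $f_a$. We can represent $\xi$ by $\xi_a/f_a$, where $\xi_a$ is a holomorphic vector field with $\xi_a(f_a)=0$. The holomorphic vector fields $\kappa_{ab}:=\xi_a/f_a-\xi_b/f_b$ define a class $\kappa\in H^1(X,T_X)$. Its image in $H^1(E,\cO_E(E))$ is represented by
\[
\frac{\kappa_{ab}(f_b)}{f_b}=\frac{\xi_a}{f_a}\Bigl(\log\frac{f_b}{f_a}\Bigr).
\]
Under the isomorphism $\Omega^1_C\cong\cO_C(E)$ given by $\xi$, the restriction of this cocycle to $C$ is $d\log(f_b/f_a)$. Its class in $H^1(C,\Omega_C^1)$ is nonzero because $E\cdot C\ne0$.
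\end{proof}

Define involutions on divisor classes and curve classes, dual to each other, by
\[
s(D):=D+(D\cdot C)E,\qquad s(\beta):=\beta+(E\cdot\beta)C.
\]

\begin{lem}\label{flop}
Let $\cX\to\Delta$ be a deformation of $X$ over a disc whose Kodaira--Spencer class $\kappa$ satisfies $\lambda(\kappa)\ne0$. Then there is a deformation $\cX^+\to\Delta$ of $X$ with an isomorphism to $\cX$ over $\Delta\setminus\{0\}$ which induces $s$ on $H^2(X,\RR)$.
\end{lem}
\begin{proof}
The class of the extension $0\to\cO_E(E)\to N_{E/\cX}\to\cO_E\to0$ is the image of $\kappa$. So it splits on no fiber $C$, and $N_{E/\cX}|_C\cong\cO(-1)^{\oplus2}$. Blow up $E$ in $\cX$. The exceptional divisor $F$ is a $\PP^1\times\PP^1$-bundle over $B$, with normal bundle of type $(-1,-1)$. By \cite{FN}, we can blow down the second ruling $F\to E^+$ to obtain a complex manifold $\cX^+$ over $\Delta$.

Let $t$ be the coordinate on $\Delta$, and $\widetilde X\cong X$ the strict transform of $X$. The divisor of $t$ on the blow-up is $\widetilde X+F$. Hence $\widetilde X$ meets each $\PP^1\times\PP^1$ in a curve of type $(1,1)$. This curve is irreducible, being a section of the first ruling. Thus $\widetilde X$ meets each contracted line in exactly one point. It follows that $dt\ne0$ along $E^+$, so that $\cX^+\to\Delta$ is smooth. It also follows that $\widetilde X$ maps bijectively, hence isomorphically, onto the central fiber.

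Extend a line bundle $D$ on $X$ to $\cX$. Its pull-back has degree $D\cdot C$ on the contracted lines. So it descends to $\cX^+$ after we add $(D\cdot C)F$, and the result restricts to $s(D)$ on $\widetilde X$.
\end{proof}

Such a deformation exists by Theorem \ref{sano} and Lemma \ref{firstorder}. In particular, $s(D)^d=D^d$ for every $D$.

From now on let $X$ be special. We write $E_i$, $C_i$, $\lambda_i$ and $s_i$ $(1\le i\le n)$ for the data of its primitive crepant contractions. The $C_i$ generate the $K_X$-trivial face of $\NE(X)$.

\begin{lem}\label{negative}
The divisors $E_i$ are distinct. For every nonzero $K_X$-trivial $\beta\in\NE(X)$, there is $i$ with $E_i\cdot\beta<0$.
\end{lem}
\begin{proof}
Suppose that $E_i=E_j$ with $i\ne j$. Choose an ample $D$ such that $c:=D\cdot(C_i-C_j)\ne0$. Then $(s_is_j)^k(D)=D+kcE_i$, so $(D+kcE_i)^d$ does not depend on $k$. This gives $D^{d-1}\cdot E_i=0$, which is absurd. Thus the $E_i$ are distinct, and $E_i\cdot C_j\ge0$ for $i\ne j$.

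The $E_i$ are exceptional over the anticanonical model. By the negativity lemma \cite[Lemma 3.39]{KM}, no nonzero effective combination of them is nonnegative on all $C_j$. By linear duality, there is $\gamma=\sum c_jC_j$ with $c_j\geq0$ and $E_i\cdot\gamma<0$ for all $i$. Then all $c_j$ are positive. Write $\beta=\sum b_jC_j$ with $b_j\ge0$, and choose $i$ such that $\mu:=b_i/c_i$ is maximal. Then $\mu\gamma-\beta$ is a nonnegative combination of the $C_j$ with $j\ne i$. Hence $E_i\cdot\beta\le\mu E_i\cdot\gamma<0$.
\end{proof}

\begin{thm}\label{main}
Every special weak Fano manifold $X$ is a weakened Fano manifold.
\end{thm}
\begin{proof}
By Theorem \ref{sano}, the base of the Kuranishi family is a small ball $U\subset H^1(X,T_X)$. We may assume that the family is projective with weak Fano fibers. For an integral curve class $\beta$, let $U_\beta$ be the set of $u\in U$ such that $\beta$ is the class of an effective $1$-cycle on $X_u$. It is a closed analytic subset, by the properness of relative Chow spaces. Put
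\[
\Gamma:=\{\beta\ne0\mid K_X\cdot\beta=0\text{ and }U_\beta=U\}.
\]

We claim that $s_i(\Gamma)\subset\Gamma$. Let $\beta\in\Gamma$, and let $\Delta\subset U$ be a linear disc through $0$ on which $\lambda_i$ is not identically zero. Apply Lemma \ref{flop} to the family over $\Delta$. Near $0$, the family $\cX^+$ is induced from the Kuranishi family, so $\beta$ is effective on its fibers. Hence $s_i(\beta)$ is effective on $X_t$ for all small $t\in\Delta\setminus\{0\}$, and therefore $\Delta\subset U_{s_i(\beta)}$. The union of these discs is dense in $U$, which proves the claim.

Suppose that $\Gamma\ne\emptyset$, and take $\beta\in\Gamma$ of least degree with respect to an ample divisor on $X$. By Lemma \ref{negative}, some $s_i(\beta)$ has smaller degree, a contradiction. So $\Gamma=\emptyset$.

By Baire's theorem, some $X_u$ contains no $K$-trivial curve, and is therefore Fano. The non-Fano locus in $U$ is the image of the set where the relative anticanonical morphism is not finite. It is thus a proper closed analytic subset, and a general small disc through $0$ meets it only at $0$.
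\end{proof}

\section{Crepant contractions of weakened Fano manifolds}\label{converse}

We first prove the converse for contractions with small fibers.

\begin{thm}\label{onedim}
Let $X$ be a weakened Fano $d$-fold. Every primitive crepant contraction $\varphi:X\to\overline X$ whose fibers have dimension at most one is special.
\end{thm}
\begin{proof}
The case $d=2$ is clear, so let $d\ge3$. Let $A$ denote a very ample divisor on $\overline X$, and also its pull-backs.

For a suitable embedding, $X$ lies in the closure of the Fano locus of a Hilbert scheme. So there is a smooth projective family $\cX\to T$ over a smooth affine curve with $X_0=X$ and all other fibers Fano. Since $H^1(\cO_X)=H^2(\cO_X)=0$, all line bundles on $X$ extend to $\cX$ after an \'etale base change. After shrinking $T$, the extension of $A$ defines a crepant contraction $\Phi:\cX\to\overline\cX$ with central fiber $\varphi$. It is an isomorphism on the other fibers, which contain no $K$-trivial curves. In particular, $\Phi$ is small.

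\smallskip
{\em Step $1$: $\varphi$ is divisorial.}
Since $R^1\varphi_*\cO_X=0$, a contracted curve is a smooth rational curve. It moves in $\cX$ in a family of dimension at least $\dim\cX-3=d-2$ (see \cite[Theorem II.1.2]{Ko}). All members of this family are components of fibers of $\varphi$, so they sweep out a divisor of $X$. Hence the exceptional locus $E$ is a prime divisor, $-E$ is $\varphi$-ample, $\overline X$ is $\mathbb Q$-factorial, and $B=\varphi(E)$ has dimension $d-2$. We give $B$ the reduced structure.

\smallskip
{\em Step $2$: for all integers $j$ and $k$,}
\begin{equation}\label{symmetry}
\chi(X,kA+jE)=\chi(X,kA-jE).
\end{equation}
Let $\mathcal E$ be the extension of $\cO_X(E)$. By \cite{BCHM}, there is a flop $\cX^+\to\overline\cX$ on which the transform $\mathcal E^+$ of $\mathcal E$ is relatively ample. Its central fiber $X^+$ is a prime divisor. The pair $(\cX^+,X^+)$ is plt because $(\cX,X)$ is. So $X^+$ is normal \cite[Proposition 5.51]{KM}, and $X^+\to\overline X$ is crepant and not an isomorphism.

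Since $\overline X$ is $\mathbb Q$-factorial, $X^+\to\overline X$ has an effective exceptional divisor whose negative is relatively ample. The only crepant exceptional divisor over $\overline X$ is $E$. Therefore
\[
X^+\cong\Proj\bigoplus_{j\ge0}\varphi_*\cO_X(-jE)\cong X,
\]
and $\cX^+\to T$ is smooth. The line bundle $\mathcal E^+|_{X^+}$ is $\varphi$-ample and trivial outside $E$, so it is $\cO_X(-cE)$ with $c>0$. The two families have the same general fibers, so $A^{d-2}\cdot E^2=c^2A^{d-2}\cdot E^2$. This number is nonzero, hence $c=1$. Now \eqref{symmetry} follows from the constancy of $\chi$ in both families.

\smallskip
{\em Step $3$: $\omega_B\cong\cO_B(K_{\overline X})$.}
The sheaves $\cO_X$ and $\cO_X(-E)$ have no higher direct images under $\varphi$, so $Rp_*\cO_E=\cO_B$ for $p=\varphi|_E$. By duality, $p_*\cO_E(E)=0$ and
\[
\mathcal M:=R^1p_*\cO_E(E)\cong\omega_B\otimes\cO_B(-K_{\overline X}).
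\]
This sheaf is torsion-free of rank one, and $H^0(B,\mathcal M)=H^1(X,\cO_X(E))$. If this group vanished, $E$ would deform to effective divisors $E_t\subset X_t$ with $A^{d-1}\cdot E_t=0$, although $A$ is ample on $X_t$. So there is an injection $\cO_B\to\mathcal M$. By \eqref{symmetry} with $j=1$, these two sheaves have the same Hilbert polynomial. Hence $\mathcal M\cong\cO_B$.

\smallskip
{\em Step $4$: $B$ is smooth and $p$ is a flat family of conics.}
Let $Z$ be the scheme-theoretic fiber of $p$ over a point with maximal ideal $\mathfrak m$, and put $\cO_Z(1):=\cO_Z(-E)$. As the fibers are curves and $R^1p_*\cO_E=0$, the ample sheaf $\cO_Z(1)$ is very ample by \cite[Theorem 12.1]{Li}.

The functor $R^1p_*$ is right exact. This gives
\[
h^1(\cO_Z)=h^1(\cO_Z(1))=0,\qquad h^1(\cO_Z(-1))=1.
\]
It also gives $R^1p_*(\mathfrak m\cO_E)=0$, so $h^0(\cO_Z)=1$. The product of a section of $\cO_Z(-1)$ with any section of $\cO_Z(1)$ is a constant which has a zero, so $h^0(\cO_Z(-1))=0$. Thus $Z$ has Hilbert polynomial $2j+1$ and $h^0(\cO_Z(1))=3$. Hence $Z$ is a plane conic, and $p$ is flat because $B$ is integral.

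The conormal bundle of $Z$ in $X$ has rank $d-1$. By flatness, it surjects onto $\mathfrak m/\mathfrak m^2\otimes\cO_Z$. It is not trivial, since $K_X|_Z$ is trivial and $\omega_Z$ is not. So $\dim\mathfrak m/\mathfrak m^2\le d-2$, and $B$ is smooth. By Step 3, $\cO_E(E)\cong\omega_{E/B}$.

\smallskip
{\em Step $5$: $p$ is smooth.}
Put $\cV:=p_*\cO_E(-E)$. By adjunction, $E\subset\PP(\cV)$ is the zero locus of a section of $\cO(2)\otimes\det\cV^\vee$. Its discriminant is a section of $\det\cV^\vee$. We have $R^1p_*\cO_E(2E)\cong\cV^\vee$, so \eqref{symmetry} with $j=1,2$ shows that $\cV$ and $\cV^\vee$ have the same Hilbert polynomial. Thus $c_1(\cV)\cdot A^{d-3}=0$, and the discriminant vanishes either nowhere or everywhere.

Suppose that it vanishes everywhere. Then the general fiber is a pair of distinct lines. Cutting by $d-3$ general members of $|A|$, we obtain a smooth $3$-fold $X'\subset X$, a smooth curve $B'\subset B$ and the surface $E'=p^{-1}(B')$. Let $\sigma\subset E'$ be the section over $B'$ through the nodes of the general fibers. The surface $E'$ is singular along $\sigma$, and is a divisor in both $X'$ and $\PP(\cV|_{B'})$. So $\sigma$ has the same normal bundle $\mathcal N$ in these two $3$-folds.

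By Step 3 and adjunction, $K_{X'}|_\sigma\sim K_\sigma$, so $\deg\mathcal N=0$. Computing in $\PP(\cV|_{B'})$ gives $\deg\mathcal N=3\deg\cO(1)|_\sigma$. Hence $\mathcal L:=(\cO(2)\otimes\det\cV^\vee)|_\sigma$ has degree $0$. The Hessian of the equation of $E'$ along $\sigma$ is a map $\mathcal N\to\mathcal N^\vee\otimes\mathcal L$. It is generically an isomorphism, and so it is an isomorphism for degree reasons. Therefore no fiber over $B'$ is a double line.

Thus double lines occur only in codimension at least two in $B$. Outside this locus, the components of the fibers define an \'etale double cover, which is connected since $E$ is irreducible. By purity, it extends to an \'etale double cover $\widetilde B\to B$.

The divisor $-K_B$ is nef. The hard Lefschetz theorem on the Fano manifold $X_t$ gives $c_1(X)^{d-2}\cup[E]\ne0$, so $-K_B$ is also big. Then $B$ and $\widetilde B$ are both weak Fano, and $1=\chi(\cO_{\widetilde B})=2\chi(\cO_B)=2$. This is a contradiction.
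\end{proof}

\begin{rem}
On a weakened Fano $3$-fold, the hard Lefschetz theorem excludes crepant contractions of a divisor to a point, and shows that the curve $B$ is $\PP^1$. So Theorems \ref{main} and \ref{onedim} contain Minagawa's characterization.
\end{rem}

In the toric case, no assumption on the fibers is needed.

\begin{thm}\label{toricconv}
If a toric weak Fano manifold $X$ is deformation equivalent to a Fano manifold, then all its primitive crepant contractions are special.
\end{thm}
\begin{proof}
Let $\beta$ be the class of an extremal relation \eqref{primrel} of degree $0$, with exceptional locus $p:E\to B$. A Fano manifold has no curves of anticanonical degree $0$, so all Gromov--Witten invariants of $X$ in the class $\beta$ vanish.

The normal bundle of $E$ restricts to $\bigoplus\cO(-a_j)$ on a fiber of $p$. Hence $\overline M_{0,0}(X,\beta)$ is the smooth relative Grassmannian $\mathbb G\to B$ of lines in the fibers. Let $\pi$ be the projection of the universal line and $\mathrm{ev}$ its map to $E$. The obstruction bundle $\Ob=R^1\pi_*\mathrm{ev}^*N_{E/X}$ has rank $\sum(a_j-1)=r-s$, and
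\[
\langle\gamma_0,\ldots,\gamma_k\rangle_{0,k+1,\beta}
=\int_{\mathbb G}c_{r-s}(\Ob)\prod_i\pi_*\mathrm{ev}^*\gamma_i.
\]

Suppose that $k:=r+s-4\ge0$. On a fiber $\mathrm{Gr}(2,r)$ of $\mathbb G\to B$, with tautological subbundle $\mathcal S$, the dual of $\Ob$ is
\[
\bigoplus_{a_j\ge2}\operatorname{Sym}^{a_j-2}\mathcal S^\vee\otimes\det\mathcal S^\vee,
\]
which is ample or zero. By the positivity of top Chern classes of ample bundles \cite{BG}, the integral of $c_{r-s}(\Ob)c_1(\mathcal S^\vee)^k$ over $\mathrm{Gr}(2,r)$ is nonzero. Let $H$ be ample on $X$, and $A$ the pull-back of an ample divisor under the contraction. For $\gamma_0=A^{\dim B}H$ and $\gamma_1=\cdots=\gamma_k=H^2$, the invariant is a positive multiple of this integral. This is a contradiction.

So $r=2$ and $s=1$. Then $\mathbb G=B$ and $p^*\Ob\cong\cO_E(E)\otimes\omega_{E/B}^{-1}$. The one-point invariants give $\int_E\gamma\cdot c_1(p^*\Ob)=0$ for all $\gamma\in H^*(X,\mathbb Q)$. The restriction $H^*(X,\mathbb Q)\to H^*(E,\mathbb Q)$ to the toric divisor $E$ is surjective. Hence $p^*\Ob$ is numerically trivial, and therefore trivial.
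\end{proof}

This proves Theorem \ref{introiff}. We now show that its hypothesis cannot be removed, whatever local condition is used in place of being special.

\begin{thm}\label{nolocal}
For every $d\ge4$, there are weak Fano $d$-folds $X_1$ and $X_2$, each with exactly one primitive crepant contraction, such that the two exceptional loci have isomorphic analytic neighborhoods, $X_1$ is a weakened Fano manifold, and $X_2$ is not.
\end{thm}
\begin{proof}
We treat $d=4$. The same argument applies to the products with $\PP^{d-4}$.

Let $\xi$ denote a point of the cotangent bundle $T^*\PP^2$. Regard a general $f\in H^0(\PP^2,\operatorname{Sym}^6T_{\PP^2})$ as a function of $\xi$. By Bertini's theorem, its zero locus is smooth outside the zero section. Put
\begin{align*}
X_1&:=\{(\xi,z)\in T^*\PP^2\times\CC\mid(\xi,z)\ne0\}/\CC^*,\\
X_2&:=\{(\xi,z,w)\in T^*\PP^2\times\CC^2\mid w^2=z^3+f(\xi),\ (\xi,z,w)\ne0\}/\CC^*,
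\end{align*}
where the weights are $(1,1)$ and $(1,2,3)$, respectively. Both are quotients of manifolds by free actions, and are projective over $\PP^2$. Put $P_i:=\{\xi=0\}\subset X_i$, so that $P_i\cong\PP^2$.

The square of the symplectic form of $T^*\PP^2$ has weight $2$. Hence $-K_{X_1}=\cO(3)$ and $-K_{X_2}=\cO(2+2+3-6)=\cO(1)$. The regular functions on $T^*\PP^2$ define a proper birational morphism which contracts only the zero section. So a multiple of $\cO(1)$ defines a birational morphism on $X_i$ which contracts only $P_i$. Thus $X_i$ is weak Fano, and this is its only primitive crepant contraction.

Near $P_1$ we can normalize $z=1$. Near $P_2$ we can normalize $w=z$, and then $z^2=z^3+f(\xi)$ has a unique solution $z$ near $1$. So both $P_i$ have neighborhoods isomorphic to a neighborhood of the zero section of $T^*\PP^2$.

By the Euler sequence, $X_1=\PP(\cO\oplus T_{\PP^2})$ deforms to $\PP(\cO(1)^{\oplus3})=\PP^2\times\PP^2$.

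Let $q:X_2\to\PP^2$ be the projection. Its fibers are sextics in $\PP(1,1,2,3)$, so $Rq_*\cO(1)=T_{\PP^2}$. The plane $P_2$ is the transversal zero locus of the section $\xi$ of $\mathcal G:=q^*\Omega^1_{\PP^2}\otimes\cO(1)$, and
\[
H^1(X_2,\mathcal G)=H^1(\PP^2,\Omega^1_{\PP^2}\otimes T_{\PP^2})=0.
\]
The morphism $q$ is given by sections of a nef line bundle, so it extends to every small deformation of $X_2$. Hence so do $\mathcal G$ and $\xi$. The zero locus of the extended section is a deformation of $P_2$, on which the canonical divisor is numerically trivial. So no small deformation of $X_2$ is Fano.
\end{proof}

\section{The structure of toric special weak Fano manifolds}\label{structure}

Let $X$ be a toric special weak Fano manifold. We call $x\in G$ a {\em center} if there is an extremal relation $x_++x_-=2x$. By Lemma \ref{negative}, this relation is determined by $x$. We denote its class by $C_x$ and the plane spanned by $J_x$ by $\Pi_x$, and we use $Y_x$ and $m_x$ as in Lemma \ref{toricdef}. The elements of $Y_x$ map to distinct primitive vectors of $N/(N\cap\Pi_x)$, namely the generators of the rays of $B$.

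Parts (2)--(5) of the next lemma are variants of \cite[Propositions 3.8 and 3.10]{S2}.

\begin{lem}\label{fan}
Let $x$ and $x'$ be centers.
\begin{enumerate}
\item If $x'\in Y_x$, then $J_x\subset Y_{x'}$ and $J_{x'}\subset Y_x$. If $x'\in J_x$, then $x\in J_{x'}$.
\item If $\{u,u'\}$ is a primitive collection of degree $0$, then the open segment $(u,u')$ contains lattice points, and each of them is a center $c$ with $J_c\subset[u,u']$. This applies whenever the midpoint of distinct $u,u'\in G$ is a nonzero lattice point.
\item Let $z\in G\setminus(J_x\cup Y_x)$. Then $x+z\in G\cup\{0\}$, unless $z$ lies on the line through $J_x$ and one of $x_\pm$ is a center. In particular, $m_x$ takes the value $1$ on $G$.
\item Every $z\in G\setminus\Pi_x$ has the form $y-kx$, where $y\in Y_x$, $k=m_x(z)\ge0$, and $y-jx\in G$ for $0\le j\le k$.
\item If $G\cap\Pi_x\not\subset J_x\cup\{-x\}$, then $G\setminus\Pi_x=Y_x$.
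\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x'\in Y_x$. Since $D_x$ is a $\PP^1$-bundle, each element of $J_x$ generates a two-dimensional cone with $x'$. So $m_{x'}(J_x)\subset\{0,-1\}$, and $x_++x_-=2x$ forces $m_{x'}$ to be constant on $J_x$. It equals $-1$ on only two neighbors of $x'$, so $J_x\subset Y_{x'}$. By symmetry, $J_{x'}\subset Y_x$. The second assertion follows from the first.

(2) Write the class of the relation as $\beta=\sum b_cC_c$ with $b_c\ge0$. Start at a center $c$ with $b_c>0$, and move along the lattice points of the line through $J_c$ in either direction. Stop at the first point $v$ which is not a center with $b_v>0$. By (1), the triples of the centers which we pass lie on this line. So $v\in G$ and $D_v\cdot\beta>0$. Hence the two stopping points are $u$ and $u'$. For the last assertion, note that the midpoint has $h\le1$ and so belongs to $G$.

(3) The set $\{x,z\}$ is a primitive collection. If its degree is positive, then $x+z\in G\cup\{0\}$. Otherwise apply (2) and (1). For the last assertion, take $z$ with the least positive value of $m_x$.

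(4) Apply (3) repeatedly.

(5) Let $z\in G\cap\Pi_x$ lie outside $J_x\cup\{-x\}$. After exchanging $x_\pm$ if necessary, $z=ax_+-bx$ with $a,b>0$. If the assertion fails, then $y-x\in G$ for some $y\in Y_x$ by (4). Since $z+by=ax_++b(y-x)$, one of $\{z,y\}$ and $\{x_+,y-x\}$ is a primitive collection. The difference of its elements is primitive modulo $\Pi_x$, so its degree is positive by (2). Its sum is nonzero, hence lies in $G$, and hence in $y+\RR x$ by (4). Then $z$ or $x_+$ lies in $\RR x$, a contradiction.
\end{proof}

We say that $X$ has a {\em surface factor} if it is the product of a toric surface and a toric manifold, which may be a point.

\begin{prop}\label{split}
If $X$ has no surface factor, then $J_{x'}\subset Y_x$ for any two distinct centers $x$ and $x'$. In particular, the triples $J_x$ are pairwise disjoint.
\end{prop}
\begin{proof}
{\em Step $1$: distinct centers have distinct planes.}
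Suppose that $\Pi_x=\Pi_{x'}=:\Pi$ with $x\ne x'$. By Lemma \ref{fan} (5), $m_c$ vanishes on $G\setminus\Pi$ for every center $c$ with plane $\Pi$. We claim that two of these $m_c$ are linearly independent on $\Pi$.

This is clear unless $m_{x'}=\pm m_x$ on $\Pi$. In that case, consider the sums $u+u'$ with $u,u'\in G\cap\Pi$, $m_x(u)=-1$ and $m_x(u')=1$. They are integer multiples of $e:=x_+-x$, and there are at least four different ones. Indeed, if $m_{x'}=-m_x$, we take $u\in J_x$ and $u'\in J_{x'}$. If $m_{x'}=m_x$, we take $u\in J_x\cup J_{x'}$, with $u'$ given by Lemma \ref{fan} (3). Since $h(u+u')\le2$, one of these sums is $\pm2e$. By Lemma \ref{fan} (2), $c=\pm e$ is a center with plane $\Pi$. As $m_c(c)=-1$ and $m_x(c)=0$, the claim follows.

Thus $G\setminus\Pi=Y_x$ lies in a linear complement of $\Pi$. The generators of a maximal cone containing $x$ show that $N$ splits accordingly. Let $S$ be the smooth toric weak del Pezzo surface with generators $G\cap\Pi$, and $B$ the base of the $\PP^1$-bundle $D_x$. Then $S\times B$ is weak Fano and has the same rays as $X$.

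The transform $H$ on $X$ of an ample divisor on $S\times B$ is movable, so $H\cdot C_c\ge0$ for all centers $c$. Hence $H-kK_X$ is nef for $k\gg0$. It defines a small birational morphism $X\to S\times B$, which is an isomorphism because the target is smooth. This contradicts the assumption.

\smallskip
{\em Step $2$: if a center $x'$ is not in $Y_x$, then $x'\in\Pi_x$.}
Otherwise $x'=y-kx$ with $y\in Y_x$ and $k\ge1$. Modulo $\Pi_x$, each of $x'_\pm$ is zero or primitive, and their sum is $2y$. So neither is zero. By Lemma \ref{fan} (4), $x'_+=y_1-k_1x$ and $x'_-=y_2-k_2x$, where $y_i\in Y_x$, $y_1+y_2=2y$ and $k_1+k_2=2k$.

If $y_1\ne y_2$, then $y$ is a center by Lemma \ref{fan} (2). By Lemma \ref{fan} (1), $m_y(x)=0$ and $m_x$ vanishes on $\Pi_y$. Then $m_y(x')=-1$, so $x'\in\Pi_y$ by Lemma \ref{fan} (4). This contradicts $m_x(x')=k$.

So $y_1=y_2=y$ and $k_1\neq k_2$. Then $y-2x\in G$, the plane $\Pi_{x'}$ is spanned by $x$ and $y$, and we have $m_{x'}(x)=0$ and $m_{x'}(y)=-1$. Take $z\in G$ with $m_{x'}(z)=1$. By Lemma \ref{fan} (5) for $x'$, it lies in $\Pi_{x'}$, and hence in $-y+\RR x$. So $-y\in G$ by Lemma \ref{fan} (4). The midpoint $-x$ of $-y$ and $y-2x$ is then a center with plane $\Pi_{x'}$. This contradicts Step 1.

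\smallskip
{\em Step $3$.}
By Lemma \ref{fan} (1), it remains to exclude distinct centers with $x'\notin Y_x$ and $x\notin Y_{x'}$. By Step 2, both lie in $\Pi_x\cap\Pi_{x'}$, so $x'=-x$ by Step 1. Then $m_{x'}(x_+)+m_{x'}(x_-)=2$, and we may assume $m_{x'}(x_+)\ge1$. Lemma \ref{fan} (4) for $x'$ gives $x_+-x\in G$. Lemma \ref{fan} (5) for $x$ now gives $x'_\pm\in Y_x$. Hence $m_x(x')=0$, whereas $m_x(-x)=1$.
\end{proof}

\section{Deformations of toric special weak Fano manifolds}\label{toricdeform}

Every toric special weak Fano manifold is a product of toric surfaces and a toric manifold without surface factor. Each factor is special, Fano or a point.

\begin{thm}\label{toricfano}
Let $X=S_1\times\cdots\times S_l\times X'$ be a toric special weak Fano manifold, where the $S_i$ are surfaces and $X'$ has no surface factor. The following are equivalent.
\begin{enumerate}
\item $X$ has a deformation over a disc whose other fibers are toric Fano manifolds.
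\item $X$ is deformation equivalent to a toric Fano manifold.
\item $K_{S_i}^2\ge6$ for all $i$, and for every center $x$ of $X'$, the character $m_x$ is positive on exactly one ray.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (1) $\Rightarrow$ (2) is clear. Below, the toric notation refers to $X'$. For a center $x$, put $F_x:=D_x+D_{x_+}+D_{x_-}$.

\smallskip
(2) $\Rightarrow$ (3). Let $V$ be a toric Fano manifold deformation equivalent to $X$, with invariant prime divisors $D'_w$. We identify the curve classes of $X$ and $V$. If $\beta$ comes from a factor of $X$, then $P_\beta(X)$ equals the corresponding invariant of that factor.

Suppose that $K_{S_i}^2\le5$. Then $S_i$ deforms to a del Pezzo surface which dominates the one of degree $5$. The five conic bundle structures of the latter give five classes $f_j$ of anticanonical degree $2$ with $P_{f_j}=1$, whose sum is divisible by $2$. By Theorem \ref{mirror} for $V$, each $f_j$ is a relation $w+(-w)=0$. Distinct relations of this form involve disjoint pairs of rays. So some $D'_w$ has degree $1$ on $\sum f_j$, a contradiction.

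Next we compute $P_\beta(X')$. By Proposition \ref{split}, $g_v=0$ unless $v$ is a center, and
\[
g_x=\sum_{k\ge1}\frac{(2k-1)!}{(k!)^2}\,y^{kC_x}=\log c(y^{C_x}),
\]
where $c(t)=1+tc(t)^2$ is the generating function of the Catalan numbers. Hence $q^{C_x}=c(y^{C_x})-1$, and
\[
y^\beta=q^\beta\prod_x(1+q^{C_x})^{D_x\cdot\beta}.
\]
Let $\beta$ be an integral class with $D_v\cdot\beta>0$ for all $v$. These inequalities define a nonempty open cone. Put $a_\pm=D_{x_\pm}\cdot\beta$ and $b=D_x\cdot\beta$. The triple $J_x$ contributes to the coefficient of $q^\beta$ in Theorem \ref{mirror} the factor
\[
\sum_{j}\binom{b+2j}{j}\frac1{(a_+-j)!\,(a_--j)!\,(b+2j)!}
=\frac{(a_++a_-+b)!}{a_+!\,a_-!\,(a_++b)!\,(a_-+b)!},
\]
by Vandermonde's identity. Let $\mathcal D$ be the list consisting of the classes $D_v$ for $v$ not a center, and $D_x+D_{x_\pm}$ for $x$ a center. We obtain
\[
P_\beta(X')=\frac{\prod_x(F_x\cdot\beta)!}{\prod_{\delta\in\mathcal D}(\delta\cdot\beta)!}.
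\]
Comparing this with Theorem \ref{mirror} for $V$, we see that all $D'_w\cdot\beta\ge0$ and
\[
\prod_x(kF_x\cdot\beta)!\,\prod_w(kD'_w\cdot\beta)!=\prod_{\delta\in\mathcal D}(k\delta\cdot\beta)!\qquad\text{for all }k\ge1.
\]
The two sides then consist of the same factors $(ka)!$ with $a>0$. Indeed, cancel the common factors and suppose that $a$ is the largest number left. For large $k$ there is a prime in $(k(a-1),ka]$, and it divides only one side.

So for each center $x$ and each such $\beta$, we have $F_x\cdot\beta=\delta\cdot\beta$ for some $\delta\in\mathcal D$. Taking $\beta$ general gives $F_x\sim\delta$. Since $F_x\cdot C_{x'}=0$ for all centers $x'$, we must have $\delta=D_z$ with $z$ outside all the triples. Thus some $m\in M$ equals $-1$ on $J_x$, $1$ on $z$, and $0$ on the rest of $G$. There is a maximal cone which contains $x$ but not $z$, and $m$ agrees with $m_x$ on its generators. Hence $m=m_x$, which proves (3).

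\smallskip
(3) $\Rightarrow$ (1). Del Pezzo surfaces of degree at least $6$ are toric, so we may assume that $X=X'$. By Proposition \ref{split} and Lemma \ref{fan} (3), $x+v\in G\cup\{0\}$ for all $v\in G\setminus(J_x\cup Y_x)$. So $m_x\ge0$ on $G\setminus J_x$, and the unique $z_x\in G$ with $m_x(z_x)>0$ has $m_x(z_x)=1$. Thus $F_x\sim D_{z_x}$, and $z_x$ lies in no triple. The $z_x$ are distinct: if $z_x=z_{x'}$ with $x\ne x'$, then $x+z_x$ is a second element of $G$ on which $m_{x'}$ is positive.

Let $\CC[u_v\mid v\in G]$ be the Cox ring of $X$. Consider the affine space with coordinates $t$, the $u_v$ for $v$ not a center, and $w_{x,+},w_{x,-}$ for each center $x$. Give them the degrees $0$, $D_v$ and $D_x+D_{x_\pm}$ in $\Pic X$. Let $\mathcal W$ be defined by the homogeneous equations
\[
u_{x_+}w_{x,-}-u_{x_-}w_{x,+}=t\,u_{z_x}\qquad(x\text{ a center}).
\]
For an ample class $H$, put $\cX:=\Proj\bigoplus_{k\ge0}\CC[\mathcal W]_{kH}$. It is the quotient of the semistable locus of $\mathcal W$ by the torus dual to $\Pic X$, and is projective over the $t$-line.

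The substitution $w_{x,\pm}=u_xu_{x_\pm}$ identifies the coordinate ring of the fiber $W_0$ with a subring of the Cox ring. This subring is spanned by the monomials in which the exponent of each $u_x$ is at most the sum of the exponents of $u_{x_+}$ and $u_{x_-}$. Since $H\cdot C_x>0$, these inequalities hold strictly in degree $kH$ for $k>0$. So the central fiber of $\cX$ is $X$. Moreover, $(u_{x_+},u_{x_-})\ne0$ on the semistable locus of $W_0$, and this locus is isomorphic to the one in Cox's quotient construction of $X$. Along it, the torus acts freely and $\mathcal W$ is smooth over the $t$-line. Hence $\cX$ is a smooth family near $t=0$.

For $t\ne0$ we can eliminate the $u_{z_x}$. So $W_t$ is an affine space with a diagonal torus action, and $X_t$ is toric.

Suppose that $X_t$ contains an irreducible $K$-trivial curve, where $t\ne0$ is small. Its class is $\sum b_xC_x$ with some $b_x>0$. The sections $w_{x,\pm}$ have degree $-b_x$ on it, so they vanish on it, and then so does $u_{z_x}$. But the common zero locus of these three sections in $\cX$ meets $X$ in $D_x\cap D_{z_x}=\emptyset$. So it does not meet $X_t$ for small $t$. Hence $X_t$ is Fano.
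\end{proof}

\begin{ex}\label{seven}
We apply our results to the open cases of \cite[Theorem 5.3]{S2}, in the notation of \cite[Section 4]{S2}. None of these $4$-folds has a surface factor. Their primitive relations give the following table.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$X$ & $\cZ_{12},\ \cZ_{13}$ & $\cZ_{18}$ & $\cZ_{21}$ & $\cZ_{23}$ & $\cZ_{25}$\\
\hline
center $x$ & $w_1$ (resp.\ $y_1$) & $v_6$ & $v_3$ & $v_4$ & $x_0$\\
\hline
rays with $m_x>0$ & $w_4$ (resp.\ $y_3$) & $v_3,v_4$ & $v_1,v_5$ & $v_1,v_2$ & $z_1,z_2$\\
\hline
\end{tabular}
\end{center}
All six are weakened Fano by Theorem \ref{main}. By Theorem \ref{toricfano}, $\cZ_{12}$ and $\cZ_{13}$ deform directly to toric Fano $4$-folds, while the other four are not deformation equivalent to any toric Fano $4$-fold.

The $4$-fold $\cZ_{26}$ has exactly two primitive relations of degree $0$, namely $x_++x_-=2x_0$ and $x_1+x_2=2z_2$, where $z_2=-x_0$. So both are extremal. The only primitive collection containing $x_1$ or $x_2$ is $\{x_1,x_2\}$, so $x_1,x_2\in Y_{x_0}$. A character $m_{x_0}$ as in Lemma \ref{toricdef} would satisfy $0=m_{x_0}(x_1+x_2)=2$. Hence $\cZ_{26}$ is not special. By Theorem \ref{toricconv}, it is not deformation equivalent to a Fano manifold.
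\end{ex}

\begin{rem}
Our proofs use neither the classification in \cite{S2} nor the bundle structure asserted in \cite[Proposition 3.11]{S2}, and they cover further $4$-folds. Take the toric $4$-fold with primitive relations
\[
x_++x_-=2x,\quad x+z=0,\quad y_3+y_4=0,\quad y_1+y_2=y_3+x_++z.
\]
Its antiflip along the last relation is smooth and projective. It keeps the first three relations, and its other primitive relations are
\begin{gather*}
y_3+x_++z=y_1+y_2,\qquad y_1+y_2+y_4=x_++z,\\
y_1+y_2+x=y_3+x_+,\qquad y_1+y_2+x_-=y_3+x.
\end{gather*}
This is a special weak Fano $4$-fold. It is not a toric bundle, so it is none of the $\cZ_i$. Since $m_x$ is positive only on $z$, it deforms to a toric Fano $4$-fold.
\end{rem}

\end{document}
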